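\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\trn}{\mathsf{T}}

\begin{document}

\title{Fast Sparse Superposition Codes have a\\ Polynomially Small Gap to Capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For the power-constrained Gaussian channel, the known guarantees for fast decoding of sparse superposition codes need a dictionary of size exponential in $1/\Delta$, where $\Delta$ is the relative gap to capacity. Joseph and Barron asked whether this can be avoided. We show that it can, if the power allocation changes $O(\log^2(1/\Delta))$ times along the block. At every block length $n\ge\Delta^{-3}\log^{14}(1/\Delta)$, sections of size polynomial in $1/\Delta$ give block error probability at most $\exp\{-cn\Delta^2/\log^8(1/\Delta)\}$, with $n^2\,\mathrm{poly}(1/\Delta)$ decoding operations. The gap attainable in polynomial time thus falls from about $1/\log n$ to about $n^{-1/3}$, and the error exponent is optimal up to logarithmic factors.
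\end{abstract}

\section{Introduction}

Sparse superposition codes reach the capacity of the additive white Gaussian noise channel both with least squares decoding \cite{JBls} and with fast iterative decoding \cite{JB}. The two results differ greatly in how quickly capacity is approached. With a dictionary of polynomial size, the gap is a power of the block length for least squares, but only about the reciprocal of its logarithm for the fast decoder. Here we give a fast decoder for which the gap is a power of the block length.

A uniformly distributed message is encoded as a vector in $\R^n$ of squared norm at most $nP$. The receiver sees this vector plus independent $N(0,1)$ noise in each coordinate, so $P$ is the signal-to-noise ratio. Logarithms are natural, and the capacity is $\C=\frac12\log(1+P)$. A code of rate $R$ has relative gap $\Delta=(\C-R)/\C$.

Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $P$ and may change from line to line. The same applies to the constants in $O(\cdot)$ and $\asymp$. The standard normal density and distribution function are $\phi$ and $\Phi$.

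\subsection{Sparse superposition codes with several power allocations}

As in \cite{JB}, the dictionary is an $n\times N$ matrix of independent $N(0,1)$ entries, with its $N=LM$ columns grouped into $L$ sections of size $M$. The message is a vector $\beta\in\{0,1\}^N$ with a single $1$ in each section, so the rate is $R=(L\log M)/n$. We write $\beta_\ell\in\R^M$ for section $\ell$ of $\beta$, and likewise for other vectors in $\R^N$.

The rows are divided into $B$ \emph{segments}. Segment $r$ has its own power allocation $P_{r,1},\dots,P_{r,L}\ge0$, with $\sum_\ell P_{r,\ell}\le P$. Let $D_r$ be the diagonal matrix that multiplies section $\ell$ by $\sqrt{P_{r,\ell}}$. The part of the codeword in segment $r$ is the product of those rows of the dictionary with $D_r\beta$. Rows that belong to no segment carry the symbol $0$.

The case $B=1$ is the code of \cite{JB}. For $B>1$ this is a \emph{spatially coupled} sparse superposition code \cite{BK,RHV}, here with segments of unequal lengths.

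\subsection{Intuition behind the construction}

An iterative decoder aims to produce, for each section, a statistic that behaves like
\begin{equation}\label{eq:section}
s\beta_\ell+\sqrt s\,G,\qquad G\sim N(0,I_M),
\end{equation}
with a strength $s$ that grows from step to step. The posterior mean of $\beta_\ell$ given such a statistic $y$ is $\eta(y)$, where $\eta_j(y)=e^{y_j}/\sum_i e^{y_i}$. Let $m(s)$ be its mean squared error. This function falls from nearly $1$ to nearly $0$ as $s$ passes
\[
s_*=2\log M .
\]

If a section is counted as decoded only when $s\ge(1+\omega)s_*$, a fraction of order $\omega$ of the rate is lost, while the remaining error is $M^{-c\omega^2}$. Taking $\omega$ of order $\Delta$ then forces $M$ to be exponentially large. We instead keep $\omega$ fixed, so that $M^{-c\omega^2}$ is a fixed power of $1/M$, and we give full credit for partial decoding inside the window. The area under $m$ is exactly $s_*$, for every $M$. Hence no rate is lost if the sections inside the window always receive just the strength needed to keep the decoding moving. We construct allocations with this property. The segments are short at the two ends, so starting and finishing cost little. They are long in the middle, so only a few segments are needed.

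Such a decoder runs for about $1/\Delta$ steps with almost no margin, so its errors must not compound. Two devices prevent this. First, a few \emph{pilot} rows in each segment are used only to estimate the weights with which statistics are combined. The accuracy of these estimates does not depend on how well the earlier steps went. Second, a change of measure lets us compare the decoder with an exact posterior mean. An error in the weights then affects the squared loss only at second order.

\subsection{Performance of the decoder}

Our main result is the following.

\begin{prop}\label{main}
There are positive constants $\Delta_0,c,C$, depending only on $P$, with the following property. Let $0<\Delta\le\Delta_0$ and
\[
n\ \ge\ \Delta^{-3}\log^{14}(1/\Delta),\qquad
p_e=\exp\Big\{-\frac{c\,n\Delta^2}{\log^8(1/\Delta)}\Big\}.
\]
There is a sparse superposition code of length $n$, with section size $M\le\Delta^{-C}$ and $B\le C\log^2(1/\Delta)$ segments, for which the following hold.
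\begin{enumerate}[I)]
\item Its rate is at least $(1-\Delta/2)\C$. After at most $C\Delta^{-1}\log^3(1/\Delta)$ steps, the decoder of Section \ref{sec:decoder} is wrong in at most a fraction $\Delta/\log(1/\Delta)$ of the sections, except with probability $p_e$ over the dictionary, message and noise.
\item With an outer code and a suitable fixed dictionary, it gives a code of rate at least $(1-\Delta)\C$ and average block error probability at most $p_e$. Every transmitted word obeys the power constraint. Encoding and decoding take at most $n^2\Delta^{-C}$ operations on real numbers.
\end{enumerate}
\end{prop}

The proof is completed in Subsection \ref{sec:proofmain}. Taking $\Delta$ fixed, or $\Delta=n^{-1/3}\log^5n$, gives the two ends of the range.

\begin{cor}
At each fixed rate below $\C$, these codes have error probability exponentially small in $n$, with a section size that does not grow with $n$. For all large $n$, they also achieve rate $(1-n^{-1/3}\log^5n)\,\C$ with error probability at most $\exp\{-n^{1/3}\}$, with dictionary size and decoding time polynomial in $n$.
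\end{cor}

For comparison, Proposition 1 of the arXiv version of \cite{JB} needs $\Delta$ of order at least $1/\sqrt{\log M}$. A modified allocation discussed there lowers this to $\log\log M/\log M$. The error exponent is of order $L\Delta^2=nR\Delta^2/\log M$, with a possible gain of $\sqrt{\log M}$. Since $\log M$ is at least of order $1/\Delta$, this falls short of $n\Delta^2$ by a power of $\Delta$. The closing section of \cite{JB} asks whether a practical decoder can do without the exponential section size. Proposition \ref{main} answers this question for spatially coupled codes, with ``practical'' read as polynomial time. Lemma \ref{lem:single} explains why we do not use a single allocation.

\subsection{Comparison with least squares decoding}

With least squares decoding and an outer code, the error probability is at most $\exp\{-cn\Delta^2\}$ \cite{JBls}. No code has an exponent of larger order when $\Delta\to0$ and $n\Delta^2\to\infty$ \cite{PV}. Our exponent is within a factor of order $\log^8(1/\Delta)$ of this. Our range of block lengths is smaller: we need $n$ of order about $\Delta^{-3}$, whereas order $\Delta^{-2}$ is necessary and sufficient when computation is unrestricted \cite{PPV}.

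\subsection{Related work in coding}

Barron and Cho \cite{BC,CB} replaced the threshold decisions of \cite{JB} by posterior means. Approximate message passing (AMP) decoders were developed in \cite{BK,RGV}; see \cite{VTB} for a survey. The finite-length bound for AMP of Rush and Venkataramanan \cite{RV} assumes $\Delta\ge c\sqrt{\log\log M/\log M}$. Its exponent contains a factor $(T!)^{-17}(\log M)^{1-2T}$, where the number of steps $T$ is of order $1/\Delta$.

Spatial coupling originated with LDPC codes \cite{FZ,KRU}. It was applied to superposition codes by Barbier and Krzakala \cite{BK}, and threshold saturation for the limiting recursion was proved in \cite{BDM}. The closest rigorous results are those of Rush, Hsieh and Venkataramanan \cite{RHV} and their extension to other channels \cite{LXH}. These use a margin of order $\Delta$ above $s_*$ and have constants factorial in the number of steps. So they give neither a section size nor a block length polynomial in $1/\Delta$. We know of no earlier polynomial gap for a sparse superposition code with a polynomial-time decoder.

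Polar codes do have a polynomial gap \cite{GX,HAU}. For the Gaussian channel, Fong and Tan \cite{FT} obtain block lengths of about $\Delta^{-4.714}$. For finite input alphabets, large kernels give $\Delta^{-2-\alpha}$ for any fixed $\alpha>0$, with error probability $\exp\{-n^{\alpha'}\}$ for an $\alpha'<1$ \cite{GRY,WD}. Those decoders are much faster than ours.

\subsection{Relationships to sparse signal recovery}

Coupled Gaussian designs were introduced for compressed sensing in \cite{KMSSZ} and analyzed through a continuum limit in \cite{DJM}. Traveling waves of coupled recursions are studied in \cite{KRUwave}. Our front is a wave of this kind in a medium whose density varies. Its rate is computed by an area argument based on \cite{GSV}, in the spirit of \cite{BN}.

The Gram--Schmidt statistics and the passage to a nearby measure come from \cite{JB}. Their use with soft decisions, with the noise treated as an extra column, comes from \cite{BC,CB}. Similar Gaussian conditioning underlies the theory of AMP \cite{Bolt,BM}, and Li and Wei \cite{LW} follow AMP for polynomially many steps in other regression problems. What we add is the pilot estimation, the second-order comparison over all discrete histories of the decoder, and the tapered allocation.

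Section \ref{sec:decoder} defines the decoder and Section \ref{sec:cost} counts its operations. Section \ref{sec:analysis} develops the distribution theory, from which Section \ref{sec:reliab} derives a reliability theorem for general allocations. Section \ref{sec:rates} constructs the allocations and proves Proposition \ref{main}. Four proofs are deferred to the appendices.

\section{The Decoder}\label{sec:decoder}

Segment $r$ consists of $p$ pilot rows and $d_r\ge p$ working rows. The decoder starts from $\hat\beta_0=0$ and computes $\hat\beta_{k+1}$ in step $k=0,\dots,T-1$, where $T<\min\{p,N\}$. Most of the work is done separately in each segment, and we omit $r$ when discussing a single segment. With $\theta=D\beta$, the working and pilot observations are
\[
Y=X\theta+\varepsilon\in\R^d,\qquad Y'=X'\theta+\varepsilon'\in\R^p .
\]
The number $\psi_0=1+\|\theta\|^2\le1+P$ does not depend on the message.

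\subsection{Orthogonal components}

Let $w_1,\dots,w_k$ be the Gram--Schmidt orthonormalization of $D\hat\beta_1,\dots,D\hat\beta_k$. If $D\hat\beta_j$ lies in the span of $w_1,\dots,w_{j-1}$, a fixed rule chooses some unit vector $w_j$ orthogonal to them. Let $\Pi_k$ be the projection onto the span of $w_1,\dots,w_k$, with $\Pi_0=0$. Let $u_0,\dots,u_k$ be the Gram--Schmidt orthonormalization of $Y,-Xw_1,\dots,-Xw_k$. The new statistic in step $k$ is
\[
\xi_k=(I-\Pi_k)X^\trn u_k .
\]
The amount of signal in $\xi_k$ is governed by the following quantities, which the decoder does not know:
\[
x_j=\langle\theta,w_j\rangle,\qquad \psi_k=\psi_0-\sum_{j=1}^kx_j^2,\qquad
\alpha_0=\frac1{\sqrt{\psi_0}},\qquad\alpha_j=\frac{x_j}{\sqrt{\psi_j\psi_{j-1}}}\quad(j\ge1).
\]
Note that $\alpha_j^2=1/\psi_j-1/\psi_{j-1}$ and $\psi_k=1+\|(I-\Pi_k)\theta\|^2$. Therefore
\begin{equation}\label{eq:alpha}
\sum_{j=0}^k\alpha_j^2=\frac1{\psi_k},\qquad 1\le\psi_k\le\sigma_k^2,\qquad\text{where}\quad\sigma_k^2=1+\|D(\beta-\hat\beta_k)\|^2 .
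\end{equation}

\subsection{Estimated weights and the combined statistic}

The pilot rows give the vector $\zeta=\psi_0X'^{\trn}Y'/\|Y'\|^2$. To obtain $\hat x_j$, clip $\langle\zeta,w_j\rangle$ to $[-\sqrt P,\sqrt P]$ and round to the nearest multiple of $1/n$. Put $\hat\psi_k=\max\{1,\psi_0-\sum_{j\le k}\hat x_j^2\}$ and
\[
\hat a_0=\sqrt{d/\psi_0},\qquad \hat a_j=\frac{\sqrt d\,\hat x_j}{(\hat\psi_j\hat\psi_{j-1})^{1/2}}\quad(j\ge1),\qquad
\hat O_j=\xi_j+\hat a_j\sum_{i=1}^j\hat x_iw_i .
\]
Step $k$ ends by combining the segments:
\[
\Z_k=\sum_{r=1}^BD_r\sum_{j=0}^k\hat a_{r,j}\hat O_{r,j},\qquad \hat\beta_{k+1}=\eta(\Z_k).
\]
Here $\eta$ acts on each section separately. The output in each section is the position of the largest entry of $\hat\beta_T$.

\section{Computational Cost}\label{sec:cost}

We count arithmetic operations, comparisons, square roots and exponentials. In each step the products $Xw_k$ and $X^\trn u_k$ cost $O(nN)$ over all segments. The orthogonalizations and sums cost $O(T(BN+n))$. This is also $O(nN)$, since $BT\le n$ and $T<N$. The total is $O(TnN)$, which is $O(TMn^2)$ at rates below capacity.

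\section{Analysis}\label{sec:analysis}

In this section and the next we assume that
\begin{equation}\label{eq:kappa}
d_rP_{r,\ell}\le\kappa\qquad\text{for all }r,\ell,
\end{equation}
and constants may depend on $\kappa$ as well as on $P$.

\subsection{Distribution of the statistics}

The first lemma writes $\xi_k$ as the projection of a signal plus noise. We arrange for the coefficient of the signal to be an integer, so that we can later take a union bound over its values.

\begin{lem}\label{lem:dist}
After enlarging the probability space, there are in each segment random vectors $g_*,g_0,\dots,g_{T-1}\in\R^N$ and positive variables $\chi_0,\dots,\chi_{T-1}$ with the following properties.
\begin{enumerate}[(i)]
\item Each $\chi_k^2$ is chi-square with $d-k$ degrees of freedom. If $a_k$ is the integer nearest to $\chi_k\alpha_k$, then
\[
\zeta=\theta+\frac{\psi_0}{\|Y'\|}\,g_*,\qquad \xi_k=(I-\Pi_k)(a_k\theta+g_k).
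\]
\item List the vectors of all segments by step, beginning with the $g_*$. Given $\beta$ and its predecessors in the list, each has a law that is a mixture of laws
\begin{equation}\label{eq:law}
N\Big(f\vartheta,\ I-\frac{\vartheta\vartheta^\trn}{1+\|\vartheta\|^2}\Big),\qquad |f|\le\tfrac12,\quad\|\vartheta\|^2\le P .
\end{equation}
\end{enumerate}
\end{lem}

The proof is in Appendix \ref{app:dist}.

\subsection{Passing to independent noise}

Write $g$ for the collection of all these vectors, and $\PP$ for the true distribution. Under $\QQ$, let $\beta$ be uniform and let the vectors in $g$ be standard normal, all independent.

\begin{lem}\label{lem:nearby}
Every event $\mathcal E$ determined by $(\beta,g)$ satisfies $\PP(\mathcal E)\le C^{BT}\QQ(\mathcal E)$.
\end{lem}

\begin{proof}
The law \eqref{eq:law} differs from $N(0,I)$ only along $\vartheta$, and we may assume $\vartheta\neq0$. In that direction it has mean $f\sqrt{\psi-1}$ and variance $1/\psi$, where $\psi=1+\|\vartheta\|^2$. The ratio of densities is at most
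\[
\sup_x\sqrt\psi\,\exp\big\{x^2/2-\psi(x-f\sqrt{\psi-1})^2/2\big\}=\sqrt\psi\,e^{\psi f^2/2}\le C .
\]
Multiply these bounds over the $B(T+1)$ vectors.
\end{proof}

\subsection{Analysis of a fixed history}

A \emph{history} assigns a value to every $a_{r,j}$ and every $\hat x_{r,j}$ with $j<T$. The $a_{r,j}$ are integers in $[-n,n]$, and the $\hat x_{r,j}$ lie on the grid used by the decoder. There are at most $(Cn)^{2BT}$ histories. A history also fixes the $\hat a_{r,j}$.

For a fixed history, put $O_j=a_j\theta+g_j$ in each segment. Run the decoder with $(I-\Pi_j)O_j$ in place of $\xi_j$, and with the $\hat x_j$ read from the history. We call this the \emph{replay}. It is a function of $(\beta,g)$, and its estimate $\hat\beta_{k+1}$ depends only on the $O_{r,j}$ with $j\le k$. By Lemma \ref{lem:dist}, the replay of the history that actually occurs coincides with the actual run.

Fix a step $k$, and let $a_r,\hat a_r$ be the vectors with entries $a_{r,j},\hat a_{r,j}$ for $0\le j\le k$. Define
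\[
\Z^\circ=\sum_rD_r\sum_{j\le k}a_{r,j}O_{r,j},\qquad\beta^\circ=\eta(\Z^\circ),\qquad s_\ell=\sum_rP_{r,\ell}\|a_r\|^2,\qquad
W=\sum_rD_r\sum_{j\le k}(\hat a_{r,j}-a_{r,j})g_{r,j}.
\]

\begin{lem}\label{lem:fixed}
Let $K\ge T$. For each fixed history, step $k$ and segment $r$, each of the following inequalities for the replay fails with $\QQ$-probability at most $e^{-K}$:
\begin{align}
\|D_r(\beta-\beta^\circ)\|^2&\le\sum_\ell P_{r,\ell}\,m(s_\ell)+C\sqrt{K/d_r},\label{eq:i1}\\
\big\langle D_r(\beta-\beta^\circ),D_r(\beta^\circ-\hat\beta_{k+1})\big\rangle&\le C\sqrt{K/d_r},\label{eq:i2}\\
\sum_\ell P_{r,\ell}\min\{1,\|W_\ell\|_\infty^2\}&\le\frac{C\log M}{d_r}\sum_{r'}\|\hat a_{r'}-a_{r'}\|^2+C\sqrt{K/d_r},\label{eq:i3}\\
\Big\|\sum_{j\le k}\hat a_{r,j}\Pi_{r,j}\,g_{r,j}\Big\|^2&\le5K\|\hat a_r\|^2,\label{eq:i4}\\
\|\Pi_{r,k}\,g_{r,*}\|^2&\le5K.\label{eq:i5}
\end{align}
\end{lem}

\begin{proof}
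By \eqref{eq:kappa}, $\sum_\ell P_{r,\ell}^2\le\kappa P/d_r$. Hoeffding's inequality therefore shows that a sum of independent terms, the $\ell$th bounded in absolute value by $2P_{r,\ell}$, exceeds its mean by $C\sqrt{K/d_r}$ with probability at most $e^{-K}$. We apply this three times.

Under $\QQ$ the pairs $(\beta_\ell,\Z^\circ_\ell)$ are independent, and $\Z^\circ_\ell$ has the form \eqref{eq:section} with $s=s_\ell$. This gives \eqref{eq:i1}.

Next condition on all $O_{r',j}$ with $j\le k$. The norms $\|D_{r'}\beta\|$ do not depend on $\beta$, so the likelihood of $\beta$ is proportional to $e^{\langle\Z^\circ,\beta\rangle}$. The sections of $\beta$ are thus conditionally independent with means $\beta^\circ_\ell$. Both $\beta^\circ$ and $\hat\beta_{k+1}$ are fixed by the conditioning. So the left side of \eqref{eq:i2} is a sum of conditionally independent centered terms, which gives \eqref{eq:i2}.

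The $W_\ell$ are independent, each with i.i.d.\ centered normal coordinates of variance $\sum_{r'}P_{r',\ell}\|\hat a_{r'}-a_{r'}\|^2$. The mean of $\|W_\ell\|^2_\infty$ is at most $C\log M$ times this variance. Now $P_{r,\ell}\le\kappa/d_r$ and $\sum_\ell P_{r',\ell}\le P$ give \eqref{eq:i3}.

For \eqref{eq:i4}, note that $w_1,\dots,w_j$ are determined by $\beta$ and the noise vectors of steps before $j$. Hence the $\langle g_j,w_i\rangle$, for $1\le i\le j\le k$, are independent standard normal. The vector in \eqref{eq:i4} has coordinates $\sum_{j=i}^k\hat a_j\langle g_j,w_i\rangle$ in the basis $(w_i)$. These are independent and centered normal, with variances at most $\|\hat a\|^2$. A chi-square variable with $k\le K$ degrees of freedom exceeds $5K$ with probability at most $e^{-K}$. This proves \eqref{eq:i4}. It also proves \eqref{eq:i5}, since the replay does not use $g_*$.
\end{proof}

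\section{Reliability of the Decoder}\label{sec:reliab}

The next theorem says that the actual losses $\sigma^2_{r,k}$ of \eqref{eq:alpha} obey the usual state evolution recursion as an inequality, up to a small error in each step. The exponent does not deteriorate with the number of steps.

\begin{thm}\label{thm:track}
Assume \eqref{eq:kappa}. There are $c_0,C_0>0$, depending only on $P$ and $\kappa$, such that the following holds. Suppose that
\begin{equation}\label{eq:K}
K:=\frac{c_0\,p^2}{n(B+\log M)}\ \ge\ C_0\,BT\log n .
\end{equation}
Then, with probability at least $1-e^{-K/2}$, for all $r$ and all $0\le k<T$,
\[
\sigma^2_{r,k+1}\ \le\ 1+\sum_\ell P_{r,\ell}\;m\Big(\sum_{r'}P_{r',\ell}\,\frac{d_{r'}-p}{\sigma^2_{r',k}}\Big)+\frac p{d_r}.
\]
\end{thm}

\begin{proof}
We have $T\le K\le c_0p$. By concentration of the norm of a Gaussian vector, outside an event of probability $3BTe^{-K}$, every segment satisfies
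\begin{equation}\label{eq:chi}
\|Y'\|^2\ge p\psi_0/4,\qquad|\chi_j-\sqrt d\,|\le C\sqrt K\quad(0\le j<T).
\end{equation}
Then $|a_j|\le n$, so the values that occur form a history. By Lemmas \ref{lem:nearby} and \ref{lem:fixed}, inequalities \eqref{eq:i1}--\eqref{eq:i5} hold for all histories, steps and segments, except with $\PP$-probability
\[
C^{BT}(Cn)^{2BT}\cdot5BT\,e^{-K}.
\]
For large $C_0$ the two exceptional probabilities sum to at most $e^{-K/2}$. Outside these events, \eqref{eq:i1}--\eqref{eq:i5} hold for the actual run. The rest of the argument is deterministic. Fix $k$, and let $x,\hat x,\alpha,a,\hat a$ denote the vectors of entries with index at most $k$.

\emph{The weights.} Lemma \ref{lem:dist}(i), \eqref{eq:i5} and \eqref{eq:chi} give
\[
\|\hat x-x\|\le\frac{\psi_0}{\|Y'\|}\|\Pi_kg_*\|+\frac{\sqrt T}n\le C\sqrt{K/p},
\]
which is at most $1$ for small $c_0$. Since $\|x\|^2\le P$, it follows that $|\hat\psi_j-\psi_j|\le C\|\hat x-x\|$. As $\psi_j,\hat\psi_j\ge1$, for $j\geq 1$ we get
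\[
|\hat a_j/\sqrt d-\alpha_j|\le|\hat x_j-x_j|+C|x_j|\,\|\hat x-x\| ,
\]
and the left side vanishes for $j=0$. Also $\|a-\sqrt d\,\alpha\|\le C\sqrt K\|\alpha\|+\sqrt T\le C\sqrt K$. Using $d\ge p$, we conclude that
\begin{equation}\label{eq:weights}
\|\hat a-a\|\le C\sqrt{dK/p},\qquad\|a\|+\|\hat a\|\le C\sqrt d .
\end{equation}
Moreover $\sqrt{dK}\le\sqrt{c_0}\,p$. So for small $c_0$, \eqref{eq:alpha} yields
\begin{equation}\label{eq:strength}
\|a\|^2\ge\frac d{\psi_k}-C\sqrt{dK}\ge\frac{d-p}{\psi_k}\ge\frac{d-p}{\sigma_k^2}.
\end{equation}

\emph{The combined statistic.} In each segment,
\[
\hat O_j-O_j=\hat a_j\sum_{i\le j}\hat x_iw_i-a_j\Pi_j\theta-\Pi_jg_j .
\]
Hence $\Z_k-\Z^\circ=W+\sum_rD_rE_r$, where in each segment
\[
E=\langle\hat a-a,a\rangle\,\theta+\sum_{j\le k}\hat a_j\sum_{i\le j}(\hat a_j\hat x_i-a_jx_i)w_i-\sum_{j\le k}\hat a_j\Pi_jg_j .
\]
The middle term has norm at most $\|\hat a\|^2\|\hat x-x\|+\sqrt P\,\|\hat a\|\|\hat a-a\|$. With \eqref{eq:weights} and \eqref{eq:i4}, this gives $\|E_r\|\le Cd_r\sqrt{K/p}$. By \eqref{eq:kappa},
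\[
\Big\|\sum_rD_rE_r\Big\|^2\le B\sum_r\frac\kappa{d_r}\|E_r\|^2\le\frac{CBnK}p .
\]

\emph{The loss.} The Jacobian of $\eta$ on a section is $\mathrm{diag}(\eta)-\eta\eta^\trn$. It follows that $\eta$ is $1$-Lipschitz in Euclidean norm, and that $\|\eta(y+y')-\eta(y)\|\le2\min\{1,\|y'\|_\infty\}$. Apply the second bound to $W$ and the first to $\sum_rD_rE_r$. Then \eqref{eq:kappa}, \eqref{eq:i3} and \eqref{eq:weights} give
\[
\|D_r(\beta^\circ-\hat\beta_{k+1})\|^2\le\frac{C(B+\log M)\,nK}{p\,d_r}=\frac{Cc_0\,p}{d_r}.
\]
Expand the squared norm of $D_r(\beta-\beta^\circ)+D_r(\beta^\circ-\hat\beta_{k+1})$. By \eqref{eq:i1}, \eqref{eq:i2} and $\sqrt{K/d_r}\le\sqrt{c_0}\,p/d_r$,
\[
\|D_r(\beta-\hat\beta_{k+1})\|^2\le\sum_\ell P_{r,\ell}\,m(s_\ell)+C(\sqrt{c_0}+c_0)\frac p{d_r}.
\]
Choose $c_0$ so that the last term is at most $p/d_r$. Since $m$ is nonincreasing, \eqref{eq:strength} finishes the proof.
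\end{proof}

\section{Rates Approaching Capacity}\label{sec:rates}

It remains to find allocations for which the recursion of Theorem \ref{thm:track} runs to completion. We first describe the function $m$. We then construct a decoding front in a continuous model, discretize it, and follow it with the decoder.

\subsection{The error curve of one section}

The function $m$ is continuous and nonincreasing, with values in $[0,1]$. The identity of Guo, Shamai and Verd\'u \cite{GSV} states that the mutual information of the channel \eqref{eq:section} is $\iota(s)=\frac12\int_0^sm$. Since $\iota(\infty)=\log M$,
\begin{equation}\label{eq:area}
\int_0^\infty m(s)\,ds=s_* .
\end{equation}
The next lemma lets us treat a section as if it had a sharp but random threshold $s_*e^V$.

\begin{lem}\label{lem:mmse}
Let $0<\omega\le1$ and $\epsilon_M=4M^{-\omega^2/64}$. There is a random variable $V$ with values in $[-\omega,\omega]$ such that
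\[
\E e^V\le1+\epsilon_M,\qquad m(s)\le\Pr\{s_*e^V>s\}+\epsilon_M\quad\text{for all }s\ge0 .
\]
\end{lem}

The proof is in Appendix \ref{app:mmse}. One might hope to exploit \eqref{eq:area} with a single power allocation. The following lemma shows that state evolution then stops too early, even with all error terms removed. It is proved in Appendix \ref{app:single} and is not used elsewhere.

\begin{lem}\label{lem:single}
Let $M\ge C$, and let $P_1,\dots,P_L\ge0$ sum to $P$. Let $\psi_\infty$ be the limit of the iteration $\psi\mapsto1+\sum_\ell P_\ell\,m(nP_\ell/\psi)$ started at $1+P$. Then
\[
\frac1n\sum_\ell\iota(nP_\ell/\psi_\infty)\le\C-c(\log M)^{-5/2}.
\]
\end{lem}

\subsection{A decoding front}

Place the sections and rows on a line. Rows have density $\nu$ and sections have density $\rho$. A row at $z$ gives power $P\phi(z-y)\,dy$ to the sections in $[y,y+dy]$. For a small $b>0$ and a length scale $\Lambda\ge1$, take
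\[
\nu(z)=\exp\{b\Lambda(\cos(z/\Lambda)-1)\},\qquad\I=[-\pi\Lambda,\pi\Lambda].
\]
Thus $\I$ is one period of $\nu$, and $|(\log\nu)'|\le b$.

Suppose that at time $t$ the sections with threshold $s_*e^v$ have been decoded up to position $F(t,v)$. The noise plus interference at $z$, and the strength at $y$ in units of $s_*$, are then
\begin{equation}\label{eq:PsiH}
\Psi(z,t)=1+P\,\E\,\Phi\big(z-F(t,V)\big),\qquad
H(y,t)=\frac1{\rho(y)}\int_\R\frac{P\phi(z-y)\,\nu(z)}{\Psi(z,t)}\,dz .
\end{equation}
We want the strength at the front to equal the threshold, for all $t$ and $v$. This can be arranged up to an error exponentially small in $\Lambda$.

\begin{lem}\label{lem:front}
There are $b\in(0,1/4]$ and $\omega\in(0,1]$, depending only on $P$, such that the following holds. For every $\Lambda\ge1$ and every random variable $V$ in $[-\omega,\omega]$, there are continuous functions $\rho(y)$ and $F(t,v)$ such that, for all $t\in\R$ and $|v|\le\omega$:
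\begin{enumerate}[(i)]
\item $\rho$ and $t\mapsto F(t,v)-t$ have period $2\pi\Lambda$, and $c\nu\le\rho\le C\nu$;
\item $F$ is smooth in $t$, with $|F(t,v)-t|\le1$ and $|\partial_tF(t,v)-1|\le1/2$;
\item $|\log H(F(t,v),t)-v|\le e^{-\Lambda}$;
\item $H(y,t)\ge H(F(t,v),t)$ for all $y\le F(t,v)$.
\end{enumerate}
\end{lem}

The proof, in Appendix \ref{app:front}, is a contraction argument. Property (iii) implies that the density of sections is almost as large as capacity permits.

\begin{cor}\label{cor:area}
In Lemma \ref{lem:front}, $\ 2\C\int_\I\nu\le\exp\{e^{-\Lambda}\}\,\E e^V\int_\I\rho$.
\end{cor}

\begin{proof}
As $t$ increases through $\R$, $\Psi(z,t)$ decreases from $1+P$ to $1$. The nonnegative function $-\nu(z)\partial_t\log\Psi(z,t)$ is unchanged when $2\pi\Lambda$ is added to both $z$ and $t$. So its integral over $z\in\I$, $t\in\R$ equals its integral over $z\in\R$, $t\in\I$. The first is $2\C\int_\I\nu$. By \eqref{eq:PsiH}, the second is
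\[
\E\int_\I\rho(F(t,V))\,H(F(t,V),t)\,\partial_tF(t,V)\,dt .
\]
Bound $H$ by (iii) and substitute $y=F(t,V)$, which runs over one period of $\rho$.
\end{proof}

\subsection{The power allocations}

Fix $b$ and $\omega$ from Lemma \ref{lem:front}. Let $\delta>0$ be sufficiently small, put $\lambda=\log(1/\delta)$, and assume
\begin{equation}\label{eq:nlarge}
n\ge C_1\delta^{-3}\lambda^9
\end{equation}
for a large constant $C_1$. Let $M$ be the least power of two with $\epsilon_M\le\delta^2$. Then $\delta^{-2}\le M\le\delta^{-C}$ and $s_*\asymp\lambda$. Take $V$ from Lemma \ref{lem:mmse}, and take $\rho$ and $F$ from Lemma \ref{lem:front} with $\Lambda=\lambda/(2b)$. With this choice,
\[
\delta\le\nu\le1,\qquad e^{-\Lambda}\le\delta^2,\qquad\int_\I\nu\asymp\sqrt\lambda .
\]

Put $h_0=\min\{1,1/(2P)\}$ and $h=\pi\Lambda/\lceil\pi\Lambda\lambda/h_0\rceil\asymp1/\lambda$. The segments correspond to the points $z_r\in h\mathbb Z$ with $|z_r|\le\pi\Lambda+3\sqrt\lambda$, so $B\asymp\lambda^2$. Write $\nu_r=\nu(z_r)$, and set
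\[
d_r=\lceil p\,\nu_r/\delta\rceil+(A+1)p,\qquad A=\lceil2P+9\rceil,\qquad n_0=\frac p{h\delta}.
\]
Here $p$ is the largest integer for which $\sum_r(p+d_r)\le n$.

Let $L=\lfloor(n_0/s_*)\int_\I\rho\rfloor$. Choose consecutive intervals $\I_1,\dots,\I_L$ in $\I$ and define the powers by
\[
\int_{\I_\ell}\rho=\frac{s_*}{n_0},\qquad P_{r,\ell}=(1-\delta)P\int_{\I_\ell}\phi(z_r-y)\,dy .
\]
Each segment has total power at most $(1-\delta)P$. The grid of segments is coarse, but it loses little because the functions involved are analytic.

\begin{lem}\label{lem:design}
This code has the following properties.
\begin{enumerate}[(i)]
\item For every $\ell$ and $t$,
\[
\sum_r\frac{h\nu_rP_{r,\ell}}{\Psi(z_r,t)}\ \ge\ (1-\delta)^2\int_{\I_\ell}\rho(y)H(y,t)\,dy\ \ge\ \frac{c\,s_*}{n_0}.
\]
\item We have $p\asymp n\delta\lambda^{-3/2}$ and $L\asymp n_0\sqrt\lambda/s_*$. The rate is at least $(1-C\delta\sqrt\lambda)\,\C$.
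\item Condition \eqref{eq:kappa} holds with $\kappa$ depending only on $P$.
\end{enumerate}
\end{lem}

\begin{proof}
We use two standard bounds for the trapezoidal rule \cite{TW}. Let $f$ be analytic on the strip $|\operatorname{Im}z|\le h_0$. Suppose that $f$ tends to $0$ uniformly at infinity, and that the integral of $|f|$ along each horizontal line in the strip is at most $J$. Then $h\sum_{z\in h\mathbb Z}f(z)$ differs from $\int_\R f$ by at most $2J/(e^{2\pi h_0/h}-1)$. If instead $f$ is periodic and $h$ divides the period, the same bound holds for the sum and integral over one period, with $J$ equal to the period times $\sup|f|$. For our $h$ these errors are at most $CJ\delta^6$.

(i) On the strip we have $|\phi(z)|\le e^{1/2}\phi(\operatorname{Re}z)$ and $|\nu(z)|\le C\nu(\operatorname{Re}z)$. Also $|\Psi(z,t)-\Psi(\operatorname{Re}z,t)|\le Ph_0\le1/2$, so $|\Psi|\ge1/2$. For real arguments,
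\begin{equation}\label{eq:lip}
e^{-|z-y|/4}\le\nu(z)/\nu(y)\le e^{|z-y|/4}.
\end{equation}
Fix $y\in\I$ and take $f(z)=P\phi(z-y)\nu(z)/\Psi(z,t)$. We may take $J=C\nu(y)$, while $\int_\R f=\rho(y)H(y,t)\ge c\nu(y)$. The grid points that are not among the $z_r$ lie at distance more than $3\sqrt\lambda$ from $y$, and they contribute at most $C\delta^2\nu(y)$. Hence $h\sum_rf(z_r)\ge(1-\delta)\rho(y)H(y,t)$. Integrate over $y\in\I_\ell$, and use $\nu\ge c\rho$ for the second inequality.

(ii) For $\pi\Lambda\le|z|\le\pi\Lambda+3\sqrt\lambda$ we have $\nu(z)\le\delta e^{9b^2}\le2\delta$. Together with the periodic rule, this gives $h\sum_r\nu_r=\int_\I\nu+O(\delta\sqrt\lambda)$. Let $S=\sum_r(\nu_r/\delta+A+2)$. Then
\[
h\delta S=\int_\I\nu+O(\delta\lambda),\qquad pS\le n\le(p+2)S .
\]
So $p\asymp n\delta\lambda^{-3/2}$, which exceeds $1/\delta$ by \eqref{eq:nlarge}. It follows that $n\le(1+C\delta\sqrt\lambda)\,n_0\int_\I\nu$. On the other hand, Corollary \ref{cor:area} and Lemma \ref{lem:mmse} give
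\[
L\log M\ge\frac{n_0}2\int_\I\rho-\log M\ge(1-C\delta^2)\,\C\,n_0\int_\I\nu-\log M .
\]
Dividing by $n$ proves the bound on the rate. The estimate of $L$ follows from $\rho\asymp\nu$.

(iii) Since $\nu_r\ge\delta$, we have $d_r\le(A+3)n_0h\nu_r$. By \eqref{eq:lip}, $\nu_r\phi(z_r-y)\le C\rho(y)$. Therefore $d_rP_{r,\ell}\le Chs_*\le C$.
\end{proof}

\subsection{Showing that the decoder keeps up with the front}

Let $t_k=-\pi\Lambda-1+k\delta$, and let $T$ be the first $k$ with $t_k\ge\pi\Lambda+6\sqrt\lambda+1$. Then $T\asymp\lambda/\delta$ and $T<\min\{p,N\}$. By Lemma \ref{lem:design},
\[
K\asymp n\delta^2\lambda^{-5},\qquad BT\asymp\lambda^3/\delta .
\]
So \eqref{eq:nlarge} implies \eqref{eq:K} when $C_1$ is large, and Theorem \ref{thm:track} applies.

\begin{lem}\label{lem:progress}
On the event of Theorem \ref{thm:track}, the decoder is wrong in at most a fraction $C\delta\sqrt\lambda$ of the sections.
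\end{lem}

\begin{proof}
Put $\mu_r=\delta/\nu_r\in[\delta,1]$. We show by induction that
\begin{equation}\label{eq:induct}
\sigma^2_{r,k}\le\Psi(z_r,t_k)+3\mu_r\qquad\text{for all }r\text{ and }0\le k\le T .
\end{equation}
For $k=0$ we have $F(t_0,v)\le-\pi\Lambda$, so $\sigma^2_{r,0}\le1+P\Phi(z_r+\pi\Lambda)\le\Psi(z_r,t_0)$.

Assume \eqref{eq:induct} at step $k$, and write $t=t_{k+1}$. Lemma \ref{lem:front}(ii) gives $|\partial_t\Psi|\le P$, so
\[
\sigma^2_{r,k}\le\Psi(z_r,t)\big(1+(P+3)\mu_r\big).
\]
Also $d_r-p\ge n_0h\nu_r(1+A\mu_r)$. By the choice of $A$,
\[
\frac{d_r-p}{\sigma^2_{r,k}}\ge(1+3\delta)\frac{n_0h\nu_r}{\Psi(z_r,t)}.
\]
Let $\bar s_\ell$ be the argument of $m$ in Theorem \ref{thm:track}. If $\I_\ell\subset(-\infty,F(t,v)]$, then Lemma \ref{lem:design}(i) and Lemma \ref{lem:front}(iii),(iv) give
\[
\bar s_\ell\ge(1+3\delta)(1-\delta)^2e^{-\delta^2}s_*e^v\ge s_*e^v .
\]
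All the other intervals, except possibly one, lie to the right of $F(t,v)$. Hence, for each $v$,
\[
\sum_\ell P_{r,\ell}\,1\{s_*e^v>\bar s_\ell\}\le P\,\Phi(z_r-F(t,v))+\kappa/d_r .
\]
Average over $v$ according to the law of $V$. Lemma \ref{lem:mmse} and Theorem \ref{thm:track} then give
\[
\sigma^2_{r,k+1}\le\Psi(z_r,t)+\kappa/d_r+P\delta^2+p/d_r .
\]
Each of the last three terms is at most $\mu_r$. This proves \eqref{eq:induct}.

At the final step $F(t_T,v)\ge z_r+3\sqrt\lambda$ for all $r$ and $v$. So $\Psi(z_r,t_T)\le1+\delta$, and $\|D_r(\beta-\hat\beta_T)\|^2\le4\mu_r$. Multiply by $h\nu_r$ and sum over $r$. By Lemma \ref{lem:design}(i) and $\Psi\ge1$,
\[
\frac{c\,s_*}{n_0}\,\|\beta-\hat\beta_T\|^2\le4\delta hB\le C\delta\lambda .
\]
In a wrongly decoded section the true position has weight at most $1/2$, so that section contributes at least $1/4$ to $\|\beta-\hat\beta_T\|^2$. The claim follows from $L\asymp n_0\sqrt\lambda/s_*$.
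\end{proof}

\subsection{Proof of Proposition \ref{main}}\label{sec:proofmain}

Take $\delta=c_1\Delta/\log^{3/2}(1/\Delta)$ with $c_1$ a small constant. For small $\Delta_0$ we have $\log(1/\Delta)\le\lambda\le2\log(1/\Delta)$. The right side of \eqref{eq:nlarge} is then of order $\Delta^{-3}\log^{27/2}(1/\Delta)$, so \eqref{eq:nlarge} holds. The bounds on $M$, $B$ and $T$ follow from their definitions. Lemmas \ref{lem:design}(ii) and \ref{lem:progress} give the rate and the fraction of mistakes. The exceptional probability is $e^{-K/2}$, where
\[
K\asymp n\delta^2\lambda^{-5}\asymp n\Delta^2/\log^8(1/\Delta).
\]
This proves part I.

For part II we use a binary expander code, because $L$ may exceed the length of a Reed--Solomon code over $M$ symbols. We need two facts. First, for $1\le k\le n'/2$ there is a bipartite graph with $n'$ left vertices of a common degree $d'=O(\log(n'/k))$ and $O(k\log(n'/k))$ right vertices, in which every set of $j$ left vertices, $1\le j\le k$, has more than $3d'j/4$ neighbors \cite[Ch.~13]{FR}. Second, in the code with these parity checks, bit flipping corrects every pattern of fewer than $k/2$ errors \cite{SS}.

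Apply these facts with $n'=L\log_2M$ and $k=\lceil C\delta\sqrt\lambda\,n'\rceil$. The fraction of wrong bits is at most the fraction of wrong sections, so the mistakes allowed by Lemma \ref{lem:progress} are all corrected. The outer rate is $1-O(\delta\lambda^{3/2})$, which is at least $1-\Delta/2$ for small $c_1$. Add to the outer codeword a uniformly random binary string known to both ends. This makes $\beta$ uniform, as the analysis requires.

Given $\beta$, the coordinates of the codeword are independent centered normal variables of variance at most $(1-\delta)P$. Its squared norm therefore exceeds $nP$ with probability at most $e^{-cn\delta^2}$. In that case the encoder sends $0$ and we count an error. Averaged over the dictionary and the added string, the block error probability is at most $e^{-K/2}+e^{-cn\delta^2}$. This is at most $p_e$ for a suitable constant in $p_e$, and some fixed dictionary and string do at least as well as the average.

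The outer code is encoded and decoded in $O(n^2\lambda)$ operations. The inner decoder takes $O(TMn^2)$ operations by Section \ref{sec:cost}. \hfill$\square$

\section{Discussion}

With a few changes of power allocation along the block, the section size, block length and decoding time of a sparse superposition code can all be polynomial in the reciprocal of the gap to capacity. The result concerns orders of growth. The constant in $M\le\Delta^{-C}$ is large, the dictionary is chosen at random, and we make no claim about performance at practical lengths.

Two questions remain. The first is whether block length about $\Delta^{-2}$ suffices. Our exponent $3$ comes from \eqref{eq:K}: about $1/\Delta$ weights per segment are estimated from about $n\Delta$ pilot rows, and the union bound over histories has a cost of the same order. The second is whether some fast decoder attains a polynomial gap with $B=1$. Lemma \ref{lem:single} is an obstacle only for decoders described by the state evolution recursion.

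\appendices

\section{Proof of Lemma \ref{lem:dist}}\label{app:dist}

Condition on $\beta$ throughout. Regressing the pilot rows on $Y'$ gives $X'=Y'\theta^\trn/\psi_0+U$. Here $U$ is independent of $Y'$ and has independent $N(0,I-\theta\theta^\trn/\psi_0)$ rows. The vector $g_*=U^\trn Y'/\|Y'\|$ has the law \eqref{eq:law} with $f=0$ and $\vartheta=\theta$, independently across segments. It gives the stated formula for $\zeta$.

For the working rows, put $\bar X=[X:\varepsilon]$ and $\bar\theta=(\theta,1)$, so that $Y=\bar X\bar\theta$. Regard the $w_j$ as vectors in $\R^{N+1}$ with last coordinate $0$. Let $v_0,\dots,v_k$ be the Gram--Schmidt orthonormalization of the linearly independent vectors $\bar\theta,-w_1,\dots,-w_k$. Then $u_0,\dots,u_k$ is also the orthonormalization of $\bar Xv_0,\dots,\bar Xv_k$. Introduce further independent standard normal vectors $\tilde g_j\in\R^N$ in each segment.

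Let $\F_k$ be generated by $\beta$, the pilot data, and the vectors $\bar Xv_j$, $\bar X^\trn u_j$, $\tilde g_j$ for $j<k$, in all segments. It determines $\hat\beta_k$, $w_k$, $v_k$ and $\alpha_k$. Let $\bar X_k$ be $\bar X$ restricted to $\{v_0,\dots,v_{k-1}\}^\perp$ and projected onto $\{u_0,\dots,u_{k-1}\}^\perp$. We claim that, given $\F_k$, the maps $\bar X_k$ of the different segments are independent and have i.i.d.\ standard normal entries in orthonormal bases of these spaces.

This holds for $k=0$. Suppose it holds for $k$. Then $\bar X_kv_k$ is standard normal in dimension $d-k$. By the definition of $u_k$ it equals $\chi_ku_k$, where $\chi_k$ is its norm. In particular $u_k$ is almost surely well defined. The restriction of $\bar X_k$ to the orthogonal complement of $v_k$ is independent of $\bar X_kv_k$. Given $\bar X_kv_k$, this restriction splits into its row $\gamma_k$ along $u_k$ and the map $\bar X_{k+1}$, which are independent and standard normal. Since $u_k$ is orthogonal to $\bar Xv_j$ for $j<k$,
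\begin{equation}\label{eq:cond}
\bar X^\trn u_k=\chi_kv_k+\gamma_k ,
\end{equation}
where $\gamma_k$ is standard normal on $\{v_0,\dots,v_k\}^\perp$. The components of $\bar Xv_k$ along $u_0,\dots,u_{k-1}$ are already $\F_k$-measurable. So $\F_{k+1}$ adds only the vectors $\chi_ku_k$, $\gamma_k$ and $\tilde g_k$, and the claim follows for $k+1$.

Now put $\theta_k=(I-\Pi_k)\theta$ and $\bar\theta_k=(\theta_k,1)$, so that $\|\bar\theta_k\|^2=\psi_k$. The vectors $w_1,\dots,w_k,\bar\theta_k$ form an orthogonal basis of the span of $v_0,\dots,v_k$. Moreover,
\[
v_0=\bar\theta/\sqrt{\psi_0},\qquad v_k=\sqrt{\psi_{k-1}/\psi_k}\,\big(-w_k+x_k\bar\theta_{k-1}/\psi_{k-1}\big)\quad(k\ge1).
\]
Hence $(I-\Pi_k)v_k=\alpha_k\bar\theta_k$. Let $\gamma_k'$ consist of the first $N$ coordinates of $\gamma_k$. Then \eqref{eq:cond} gives
\[
\xi_k=\chi_k\alpha_k\theta_k+\gamma'_k,\qquad\gamma_k'\sim N\big(0,\ I-\Pi_k-\theta_k\theta_k^\trn/\psi_k\big)\quad\text{given }\F_k\text{ and }\chi_k .
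\]
Define $f=\chi_k\alpha_k-a_k$ and $g_k=f\theta_k+\gamma'_k+\Pi_k\tilde g_k$. Then $\xi_k=(I-\Pi_k)(a_k\theta+g_k)$. Given $\F_k$ and the $\chi_k$ of all segments, the $g_k$ are independent across segments, with laws \eqref{eq:law} for $\vartheta=\theta_k$. The vectors of earlier steps are $\F_k$-measurable, so (ii) follows. \hfill$\square$

\section{Proof of Lemma \ref{lem:mmse}}\label{app:mmse}

Let $s_\pm=s_*e^{\pm\omega}$. By symmetry we may suppose that position $1$ is sent. Write $y$ for the statistic \eqref{eq:section}.

Take $s=s_+$ and $\tau=\sqrt{s_*}\,e^{\omega/4}$. The largest coordinate of $y$ is the correct one unless $y_1/\sqrt s\le\tau$ or some other $y_j/\sqrt s$ exceeds $\tau$. These events have probabilities at most $M^{-\omega^2/16}$ and $Me^{-\tau^2/2}\le M^{-\omega/2}$. A wrong hard decision has squared error $2$. Hence $m(s_+)\le\epsilon_M$.

Take $s=s_-$. We have $1-m(s)=\E\eta_1(y)$. The likelihood ratio of $y$ relative to pure noise $\sqrt s\,G$ is $e^{y_1-s/2}$, and under pure noise $\eta_1$ has mean $1/M$. So for every $\tau$,
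\[
1-m(s)\le\Pr\{s/2+\sqrt s\,G_1>\tau\}+e^\tau/M .
\]
Let $\tau$ be the midpoint of $s/2$ and $\log M$. It is at distance at least $(\omega/4)\log M$ from each. This gives $1-m(s_-)\le M^{-\omega^2/64}+M^{-\omega/4}\le\epsilon_M$.

Define $V$ by letting $\Pr\{s_*e^V>s\}$ equal $1$ for $s<s_-$, equal $m(s)$ for $s_-\le s<s_+$, and equal $0$ for $s\ge s_+$. The bound on $m$ follows from monotonicity. By \eqref{eq:area},
\[
s_*\E e^V=s_-+\int_{s_-}^{s_+}m\ \le\ s_*+\int_0^{s_-}(1-m)\ \le\ s_*(1+\epsilon_M).
\]
This proves the lemma. \hfill$\square$

\section{Proof of Lemma \ref{lem:single}}\label{app:single}

Let $u=(\log M)^{-1/2}$, which we may assume small. We first show that
\begin{equation}\label{eq:harnack}
1-m(s')\ge c\,(1-m(s))^4\qquad\text{for }(1-2u)s\le s'\le s .
\end{equation}
If $s\ge8\log M$, then $s'\ge es_*$, and Lemma \ref{lem:mmse} with $\omega=1$ gives $m(s')\le1/2$. Otherwise $(\sqrt s-\sqrt{s'})^2\le32$. Let $q(s)=\E\max_j\eta_j$ be the probability that the largest coordinate is correct. Since $1-m=\E\|\eta\|^2$, we have $q^2\le1-m\le q$. The Cauchy--Schwarz inequality, applied to the shift of the mean from $\sqrt{s'}$ to $\sqrt s$, gives $q(s)^2\le e^{32}q(s')$. These facts prove \eqref{eq:harnack}.

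Put $f(\tau)=\sum_\ell P_\ell\,m(nP_\ell\tau)$, $\tau_0=1/(1+P)$ and $\tau_\infty=1/\psi_\infty\le1$. The quantity to be bounded is $\frac12\int_0^{\tau_\infty}f$. The iteration map is nondecreasing and its iterates decrease, so $1+f(1/\psi)\le\psi$ on $[\psi_\infty,1+P]$. Thus on $[0,\tau_\infty]$,
\[
f(\tau)\le\bar f(\tau):=\min\{P,1/\tau-1\},\qquad\text{and}\qquad\int_0^1\bar f=2\C .
\]
If $\tau_\infty<(1+u)\tau_0$, then $\int_0^{\tau_\infty}f\le(1+u)P/(1+P)\le2\C-c$. Otherwise $1-f((1+u)\tau_0)/P\ge u/2$. By \eqref{eq:harnack} and Jensen's inequality with weights $P_\ell/P$, we get $\bar f-f\ge cu^4$ on $[(1-u)\tau_0,\tau_0]$. Hence $\int_0^{\tau_\infty}f\le2\C-cu^5$. \hfill$\square$

\section{Proof of Lemma \ref{lem:front}}\label{app:front}

All constants below are independent of $\Lambda$, $\omega$ and the law of $V$.

\emph{The model with constant density.} Define
\[
f(y)=\log\Big[\frac P{2\C}\int_\R\frac{\phi(z)}{1+P\Phi(y+z)}\,dz\Big].
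\]
Then $f(0)=0$ and $f'<0$ everywhere. Put $\gamma=-f'(0)>0$. We obtain the front by perturbing this model.

\emph{A function space.} Let $\A$ be the space of complex functions $W(t)=\sum_{k\in\mathbb Z}W_ke^{ikt/\Lambda}$ with
\[
\|W\|=\sum_k|W_k|e^{|k|}<\infty .
\]
It is a commutative Banach algebra under pointwise multiplication. Both $\sup|W|$ and $\sup|W'|$ are at most $\|W\|$. Let $\mathsf S$ be the operator that keeps the terms with $|k|\le\Lambda$. Then
\begin{equation}\label{eq:trunc}
\sup|W-\mathsf SW|\le e^{-\Lambda}\|W\|,\qquad\|(\mathsf SW)'\|\le\|\mathsf SW\|\le\|W\| .
\end{equation}

Consider triples $(b,U,W)$, where $b\in\mathbb C$, $W\in\A$, and $U$ is a continuous map from $[-\omega,\omega]$ to $\A$. Give them the norm $\varrho=\max\{|b|,\sup_v\|U(v)\|,\|W\|\}$. For real $z$ let $N_z(t)=\nu(t+z)/\nu(t)$, and define the following element of $\A$:
\[
J(b,U,W)=\frac P{2\C}\int_\R\phi(z-W)\,N_z\,\big[1+P\,\E\,\Phi(z-U(V))\big]^{-1}dz .
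\]
The exponent of $N_z$ has norm $e|b|\Lambda|e^{iz/\Lambda}-1|\le3\varrho|z|$. Also $\phi(z-W)=\phi(z)e^{zW-W^2/2}$ and $\Phi(z-W)-\Phi(z)=-W\int_0^1\phi(z-\tau W)\,d\tau$. So for $\varrho\le1$,
\[
\|N_z-1\|\le e^{3\varrho|z|}-1,\qquad\|\phi(z-W)-\phi(z)\|\le\phi(z)\big(e^{\varrho|z|+\varrho^2/2}-1\big),\qquad\|\Phi(z-U(v))-\Phi(z)\|\le C\varrho .
\]
The bracket in $J$ is therefore within $C\varrho$ of the number $1+P\Phi(z)\ge1$, and a Neumann series inverts it when $\varrho$ is small. It follows that on a ball $\varrho<\varrho_0$, with $\varrho_0$ depending only on $P$, the map $J$ is holomorphic and $\|J-1\|\le C\varrho\le1/2$. On this ball define
\[
q=\mathsf S\log J(b,U,0),\qquad\Theta(t)=b\Lambda(\cos(t/\Lambda)-1)+q(t).
\]
By \eqref{eq:trunc}, $\|q\|\le C\varrho$, and $\|\Theta^{(j)}\|\le C\varrho$ uniformly in $j\ge1$. Hence
\[
\Gamma(b,U,W)=\log J(b,U,W)-\log J(b,U,0)-\sum_{j\ge1}\frac{\Theta^{(j)}W^j}{j!}+\gamma W
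\]
is holomorphic and bounded by $C$ on the ball. For real $W$, the series evaluated at $t$ is $\Theta(t+W(t))-\Theta(t)$.

\emph{The fixed point.} We have $\Gamma(b,U,0)=0$ and $\Gamma(0,0,W)=f(W)+\gamma W=O(\|W\|^2)$. So $\Gamma$ and its derivative vanish at the origin. By Cauchy's estimates, the derivative of $\Gamma$ has norm at most $C_2\varrho$ for $\varrho\le\varrho_0/2$, where $C_2$ depends only on $P$.

Fix a small real $b>0$ with $b\le\min\{1/4,\varrho_0/2,\gamma/(2C_2)\}$, and let $\omega=\min\{1,\gamma b/2\}$. Consider the map that sends $U$ to
\[
v\longmapsto\big(\Gamma(b,U,U(v))-v\big)/\gamma .
\]
It preserves the closed set of real-valued $U$ with $\sup_v\|U(v)\|\le b$, because $C_2b^2+\omega\le\gamma b$. On this set it has Lipschitz constant at most $C_2b/\gamma\le1/2$. Let $U$ be its fixed point, and put
\[
F(t,v)=t+U(v)(t),\qquad\rho=2\C e^\Theta=2\C\,\nu e^q .
\]
Properties (i) and (ii) follow from $\|q\|\le Cb$ and $\|U(v)\|\le b$.

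For real $W$ in the ball, the definitions \eqref{eq:PsiH} give
\[
\log H(t+W(t),t)=\log J(b,U,W)(t)-q(t)-\big[\Theta(t+W(t))-\Theta(t)\big].
\]
Take $W=U(v)$. The fixed point equation turns this into
\[
\log H(F(t,v),t)=v+\big(\log J(b,U,0)-\mathsf S\log J(b,U,0)\big)(t).
\]
By \eqref{eq:trunc}, the last term is at most $Cb\,e^{-\Lambda}$ in absolute value. This proves (iii) for small $b$.

\emph{Behind the front.} For real $t$ and $y$,
\[
\log H(t+y,t)=-q(t+y)+\log\Big[\frac P{2\C}\int_\R\frac{\phi(z)\,N_z(t+y)}{\Psi(t+y+z,t)}\,dz\Big].
\]
Here $|q|$ and $|q'|$ are at most $Cb$. We also have $|N_z-1|\le e^{b|z|}-1$ and $|N_z'|\le2be^{b|z|}$. The function $x\mapsto\Psi(t+x,t)$ and its derivative are within $Cb$ of $1+P\Phi(x)$ and $P\phi(x)$, respectively. The integral is bounded below by a positive constant. It follows that $y\mapsto\log H(t+y,t)$ and its derivative are within $Cb$ of $f$ and $f'$, uniformly in $t$ and $y$.

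For small $b$ this function is therefore decreasing on $[-1,1]$. For $y\le-1$ it is at least $f(-1)-Cb$. Since $f(-1)>0$ and $\log H(F(t,v),t)\le\omega+Cb\le Cb$, this exceeds the value at the front when $b$ is small. These two facts give (iv). \hfill$\square$

\end{document}
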